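\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
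\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Recurrences for hypergeometric multisums]{Sharp order bounds for hypergeometric multisums\\ via volumes of Gale duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal order bound in the theorem of Wilf and Zeilberger on recurrences for proper hypergeometric terms, for any number of summation variables.

Let $B$ be the integer matrix with which the summation variables enter the Gamma factors of the term. We attach to $B$ the normalized volume $\nu(B)$ of its Gale dual and show that a telescoper of order at most $\nu(B)$ exists for all parameters, arguments and polynomial factors. We also bound the degrees of its coefficients.

For every $B$ the bound is attained, even if arbitrary rational certificates are allowed. This extends the sharp bound of Mohammed and Zeilberger from single sums to multisums. For $q$-hypergeometric terms we show that the optimal bound on the order of a $k$-free recurrence is a mixed volume of triangles.
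\end{abstract}

\maketitle
\tableofcontents
\numberwithin{equation}{subsection}

\section{Introduction and overview}

A terminating sum $\sum_kF(n,k)$ of quotients of factorials satisfies a linear recurrence in $n$ with polynomial coefficients. Creative telescoping finds such a recurrence by summing an identity
\[
P_0(n)F(n,k)+\cdots+P_J(n)F(n+J,k)=G(n,k+1)-G(n,k)
\]
in which the certificate $G$ is a rational multiple of $F$. The operator on the left is called a telescoper. For one summation variable, its order $J$ is well understood. Let $b_1,\dots,b_m$ be the coefficients of $k$ in the factorials, with the sign reversed for those in the numerator. M.~Mohammed and D.~Zeilberger \cite{MZ05} proved that one can take
\[
J\le\max\Bigl(\sum_{b_i>0}b_i,\ \sum_{b_i<0}|b_i|\Bigr)
\]
and that this is sharp. H.~Huang \cite{Hua16,Hua26} refined their bound for special terms, and S.~Chen and M.~Kauers \cite{CK12} bounded the degrees of the $P_j$ as a function of $J$.

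Much less is known for $r\ge2$ summation variables, where the $b_i$ become the rows of an $m\times r$ integer matrix $B$. The fundamental theorem of H.~Wilf and D.~Zeilberger \cite{WZ92} states that every proper hypergeometric term satisfies a recurrence whose coefficients are free of $k$, and bounds its order in $n$ by $\|B\|^r/r!$ where $\|B\|=\sum|b_{i,j}|$. K.~Wegschaider \cite{Weg97} showed how to pass from any such recurrence to a nonzero telescoper, and M.~Apagodu and D.~Zeilberger \cite{AZ06} carried the method of \cite{MZ05} over to multisums. These arguments compare the numbers of unknowns and equations in a linear system. As far as we know, no bound has been found for $r\ge2$ that is optimal for each $B$. We find this bound here.

The answer comes from the theory of $A$-hypergeometric systems, whose generic rank is a volume \cite{GKZ89,Ado94}. The passage from Gamma series to exponential integrals on a torus that underlies our approach goes back to B.~Dwork and F.~Loeser \cite{DL93}; see also \cite{LS91}. Two difficulties are specific to summation. The terms that occur in identities usually have resonant parameters and arguments on the singular locus of the system. Moreover, a certificate may have arbitrary poles, which the integrals do not account for.

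In Section~\ref{terms} we introduce the Gale volume $\nu(B)$. By Proposition~\ref{formula},
\[
\nu(B)=\max_\theta\sum_\tau|\det B_\tau|,
\]
where $\theta\in\QQ^r$ is a general vector and $\tau$ runs through the sets of $r$ rows whose cone contains $\theta$. For $r=1$ this is the bound of \cite{MZ05}. For the term
\[
\binom n{k_1}\binom{n+k_1}{k_1}\binom{k_1}{k_2}^3z_1^{k_1}z_2^{k_2}
\]
one finds $\nu(B)=9$, while $\|B\|^2/2=72$. We then construct a module $N$ over the ring of shifts in $k$ that contains all $F(n+j,k)$. In Section~\ref{homology} we resolve $N$ by a Koszul complex of Euler operators, and we deduce from A.~Kouchnirenko's results \cite{Kou76} that $N$ has rank $\nu(B)$ for all parameters (Theorem~\ref{rank}).

Section~\ref{upper} contains the upper bound. By Theorem~\ref{main}, every proper term has a $k$-free recurrence and a telescoper of order at most $\nu(B)$. The same theorem gives an order--degree curve for multisums of the kind found in \cite{CK12} for single sums. Our certificates have no poles in $k$, so the bounds pass to terminating sums (Corollary~\ref{sums}).

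In Section~\ref{lower} we use the Cousin complex to show that, for generic arguments, certificates with arbitrary poles yield no further telescopers (Theorem~\ref{inject}). It follows that $\nu(B)$ is attained for every $B$. Under a mild condition on $B$, it is attained by terms without polynomial factor (Theorem~\ref{sharp} and Corollary~\ref{optimal}).

The last section treats $q$-hypergeometric terms. There Theorem~\ref{qmain} gives the optimal bound on the order of a $k$-free recurrence.

\section{Proper terms and their Gale duals}\label{terms}

\subsection{Terms, recurrences and telescopers}

\begin{ntn}
All fields have characteristic zero. We fix a field $C$, a variable $n$, and summation variables $k=(k_1,\dots,k_r)$. The shift $n\mapsto n+1$ is denoted by $T$. An element $\lambda$ of $\Lambda:=\ZZ^r$ acts by the shift $S^\lambda\colon k\mapsto k+\lambda$. For a field $K$ we write $K[\Lambda]=K[S_1^{\pm1},\dots,S_r^{\pm1}]$ and let $\fm$ be the ideal generated by the $S_l-1$. So the group homology of a $K[\Lambda]$-module $M$ begins with $H_0(\Lambda,M)=M/\fm M$. The \emph{rank} of $M$ is its dimension after tensoring with the fraction field of $K[\Lambda]$.

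Throughout, $B\in\ZZ^{m\times r}$ is a matrix with rows $\bb_1,\dots,\bb_m$, and $e_1,\dots,e_m$ is the standard basis of $\ZZ^m$. We write $u=u_+-u_-$ for the decomposition of $u\in\ZZ^m$ into positive and negative parts, and put $|u|:=\sum_iu_i$. A tuple of field elements is \emph{generic} if it is algebraically independent over $\QQ$. Volumes are normalized so that the unit simplex has volume $1$.
\end{ntn}

As usual, a hypergeometric term is determined by its shift quotients: it is a generator of a one-dimensional $C(n,k)$-space with commuting semilinear actions of $T$ and $\Lambda$.

\begin{dfn}
A \emph{proper term} with matrix $B$ is a hypergeometric term
\begin{equation}\label{term}
F(n,k)=p(n,k)\,\frac{y^nz^k}{\prod_{i=1}^m\Gamma(\ell_i+1)},\qquad \ell_i=h_in+\bb_i\cdot k+c_i,
\end{equation}
where $0\ne p\in C[n,k]$, $y\in C^*$, $z\in(C^*)^r$, $c\in C^m$, $h\in\ZZ^m$, and $(h_i,\bb_i)\ne0$ for all $i$. We call $c$ the \emph{parameter} and $z$ the \emph{argument} of $F$.
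\end{dfn}

Since $\Gamma(-s)$ and $(-1)^s/\Gamma(s+1)$ have the same shift quotient, Gamma factors can be moved from the numerator to the denominator. So every proper hypergeometric term in the sense of \cite{WZ92} has the form \eqref{term}.

\begin{dfn}
A \emph{$k$-free recurrence} for $F$ is a nonzero operator $P=\sum_{j\ge0}P_jT^j$ with $P_j\in C[n][\Lambda]$ and $PF=0$. A \emph{telescoper} for $F$ is a nonzero operator $P=\sum_{j\ge0}P_jT^j$ with $P_j\in C[n]$ such that
\[
PF=\sum_{l=1}^r(S_l-1)G_l
\]
for some \emph{certificates} $G_l\in C(n,k)F$. The \emph{order} of $P$ is its degree in $T$, and the \emph{degree} of $P$ is its degree in $n$.
\end{dfn}

\subsection{The Gale volume}

\begin{dfn}
Assume that $\rk B=r$ and put $d:=m-r$. Let $\iota$ be the order of the torsion subgroup of $\ZZ^m/B\Lambda$, and identify the torsion-free quotient with $\ZZ^d$. The projection $\ZZ^m\to\ZZ^d$ is a matrix $A=(a_{j,i})$ with columns $\ba_1,\dots,\ba_m$, the \emph{Gale dual} of $B$. The \emph{Gale volume} of $B$ is
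\[
\nu(B):=\iota\cdot\vol(\Delta),\qquad\Delta:=\conv(0,\ba_1,\dots,\ba_m),
\]
where $\vol(\Delta)=1$ if $d=0$. If $\rk B<r$ we put $\nu(B):=0$.
\end{dfn}

The correspondence between regular triangulations of $A$ and chambers of $B$ (see \cite{BFS90}) lets one read off $\nu(B)$ directly from $B$.

\begin{prp}\label{formula}
Let $\theta\in\QQ^r$ lie in no proper subspace spanned by rows of $B$. Put $\nu_\theta:=\sum_\tau|\det B_\tau|$, the sum being over all $r$-element sets $\tau$ such that $\theta$ is in the cone of $\{\bb_i\mid i\in\tau\}$. Then $\nu(B)=\max_\theta\nu_\theta$. In particular,
\[
\nu(B)\le\prod_{j=1}^r\sum_{i=1}^m|b_{i,j}|\le(\|B\|/r)^r.
\]
\end{prp}

\begin{proof}
We may assume that $\rk B=r$. Let $\sigma$ be the complement of $\tau$. Both $|\det B_\tau|$ and $\iota|\det A_\sigma|$ equal the order of $\ZZ^m/(B\Lambda+\ZZ^\sigma)$ if this group is finite, and both vanish otherwise.

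Write $\theta=\sum_i\omega_i\bb_i$. The other such representations have coefficients $\omega_i-\eta(\ba_i)$ for a linear form $\eta$. So $\tau$ contributes to $\nu_\theta$ exactly if $\det A_\sigma\ne0$ and the form $\eta$ with $\eta(\ba_i)=\omega_i$ for $i\in\sigma$ satisfies $\eta(\ba_i)<\omega_i$ for $i\in\tau$. Call such $\sigma$ admissible. If $v$ is in the cone of an admissible $A_\sigma$, then the linear program
\[
\min\{\omega\cdot u\mid Au=v,\ u\ge0\}
\]
has a unique solution, which is supported in $\sigma$. So the simplices $\conv(0,A_\sigma)\subseteq\Delta$ with admissible $\sigma$ have disjoint interiors, and $\nu_\theta\le\nu(B)$.

Now let $\omega$ be general and close to $(1,\dots,1)$, and let $v\in\Delta$. By duality, the program has a solution $u$ supported in an admissible $\sigma$. The inequalities expressing admissibility hold weakly for $(1,\dots,1)$, so $u$ also minimizes $|u|$. Hence $|u|\le1$, the simplices cover $\Delta$, and $\nu_\theta=\nu(B)$. The last claim follows by expanding the determinants and comparing geometric and arithmetic means.
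\end{proof}

\begin{exa}\label{example}
The term from the introduction is
\[
\frac{(n+k_1)!\,k_1!}{(n-k_1)!\,k_2!^3\,(k_1-k_2)!^3}\,z_1^{k_1}z_2^{k_2}.
\]
Its matrix has the rows $(-1,0)$, $(0,1)$ and $(1,-1)$, each three times. A general $\theta$ lies in the cone of exactly one pair of these vectors, so $\nu(B)=3\cdot3=9$.

Similarly, the $s$-th power of the multinomial coefficient $n!/\bigl(k_1!\cdots k_r!\,(n-|k|)!\bigr)$ has $\nu(B)=s^r$. Here $\|B\|^r/r!$ is larger by the factor $(2r)^r/r!$.
\end{exa}

\subsection{The module of a proper term}

Let $K$ be any field, $\gamma\in K^m$ and $z\in(K^*)^r$. Put $R:=K[k]$ and $E:=K[x_1^{\pm1},\dots,x_m^{\pm1}]$. We view $R$ as an algebra over $K[s]:=K[s_1,\dots,s_m]$ by $s\mapsto Bk+\gamma$, and we let $s_i$ act on $E$ as $x_i\del_{x_i}+x_i$. Thus
\begin{equation}\label{contig}
x^{u+e_i}=(s_i-u_i)\,x^u\qquad\text{for }u\in\ZZ^m.
\end{equation}

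\begin{dfn}
We put $N=N(K,B,\gamma,z):=R\otimes_{K[s]}E$ and $g_u:=1\otimes x^u$. The group $\Lambda$ acts on $N$ by
\[
S^\lambda(f(k)\,g_u):=z^\lambda f(k+\lambda)\,g_{u-B\lambda}.
\]
This is well defined since $x^{-v}s_i=(s_i+v_i)x^{-v}$ as operators on $E$. We write $\bar N:=K(k)\otimes_RN$.
\end{dfn}

\begin{lem}\label{flat}
The $K[s]$-module $E$ and the $R$-module $N$ are flat. In particular, $N\subseteq\bar N$.

If $F$ is as in \eqref{term}, $K=C(n)$ and $\gamma=hn+c$, then there is a $\Lambda$-equivariant identification $\bar N=C(n,k)F$ under which
\begin{equation}\label{gu}
g_u=\frac{y^nz^k}{\prod_i\Gamma(\ell_i-u_i+1)},\qquad T^jF=y^jp(n+j,k)\,g_{-jh}\in N,
\end{equation}
and $TN=N$.
\end{lem}

\begin{proof}
By \eqref{contig}, $x^{u+v}$ with $v\in\NN^m$ arises from $x^u$ by applying a polynomial with leading term $s^v$. So $x^uK[x]$ is a free $K[s]$-module on the generator $x^u$. Since $E$ is the directed union of these modules, it is flat, and $N$ is the direct limit of free modules $Rg_u$ with $g_{u+e_i}=(\bb_i\cdot k+\gamma_i-u_i)g_u$.

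In the situation of the second claim, these factors are the nonzero polynomials $\ell_i-u_i$. The terms in \eqref{gu} satisfy the same relations and have the same shifts. Finally, $Tg_u=yg_{u-h}$.
\end{proof}

\section{Homology for generic arguments}\label{homology}

\subsection{Shifts and Euler operators}

Assume in this subsection and the next that $\rk B=r$. Let $Z$ be the subvariety of the $m$-torus defined by $x^{B\lambda}=z^\lambda$ for $\lambda\in\Lambda$. Given a commutative $K$-algebra $\calO$ and elements $\hbar\in\calO$ and $\beta\in\calO^d$, consider the commuting operators
\begin{equation}\label{euler}
D_j:=\sum_{i=1}^ma_{j,i}(\hbar\,x_i\del_{x_i}+x_i)-\beta_j,\qquad j=1,\dots,d.
\end{equation}
Since $AB=0$, they commute with all $x^{B\lambda}$ and hence act on $\calO[Z]:=\calO\otimes_KK[Z]$. Their Koszul complex is a variant of the Euler--Koszul complex of \cite{MMW05}. We denote its homology by $H_i(D;\calO[Z])$.

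\begin{lem}\label{koszul}
For $\calO=K$, $\hbar=1$ and $\beta=A\gamma$ one has $H_i(\Lambda,N)\cong H_i(D;K[Z])$. For $i=0$, the class of $g_u$ corresponds to that of $x^u$.
\end{lem}

\begin{proof}
The map $K[s]\to R$ is surjective, and its kernel is generated by the regular sequence $As-\beta$, which acts on $E$ as $D$. Since $E$ is flat, the Koszul complex of $D$ on $E$ resolves $N$. Let $S^\lambda$ act on $E$ as multiplication by $z^\lambda x^{-B\lambda}$. As $B$ is injective, this makes the resolution one by free $K[\Lambda]$-modules, and $E/\fm E=K[Z]$.
\end{proof}

\subsection{Newton filtration}

Let $\calS\subseteq K[t_1^{\pm1},\dots,t_d^{\pm1}]$ be spanned by the monomials $t^w$ with $w$ in the cone over $\Delta$. The \emph{Newton degree} of $t^w$ is the least $\rho\ge0$ with $w\in\rho\Delta$. It defines a filtration on $\calS$ with discrete index set. We use the following results of Kouchnirenko (see \cite[\S\S2,\,6]{Kou76} and \cite{AS97}). If $\xi$ is generic, then $f=\sum_i\xi_it^{\ba_i}$ is nondegenerate with respect to $\Delta$. If $f$ is nondegenerate, then the symbols of degree one of $t_1\del_{t_1}f,\dots,t_d\del_{t_d}f$ form a regular sequence in $\gr\calS$, and the quotient has dimension $\vol(\Delta)$.

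For $\calO=K$ and $\hbar=1$, part (1) of the next lemma is a theorem of A.~Adolphson and S.~Sperber \cite{AS97}. We give the proof because we need it over a ring.

\begin{lem}\label{newton}
Let $K$ be algebraically closed, let $z$ be generic, and put $\nu:=\nu(B)$.
\begin{enumerate}
\item Assume that $\hbar e+\eta(\beta)$ is a unit of $\calO$ for all large integers $e$ and all primitive inner facet normals $\eta$ of the cone over $\Delta$. Then $H_i(D;\calO[Z])$ is zero for $i>0$ and free of rank $\nu$ over $\calO$ for $i=0$.
\item Assume that $\calO=K[n]$, $\hbar=1$, and $\deg\beta_j\le1$ for all $j$. Then there are $v_1,\dots,v_\nu\in K[Z]$ such that every polynomial in $n,x$ of total degree at most $\rho$ has the same class in $H_0(D;\calO[Z])$ as some $\sum_l\phi_l(n)v_l$ with $\deg\phi_l\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $Z$ is a disjoint union of $\iota$ translated tori $x_i=\xi_it^{\ba_i}$, and we treat each separately. On such a component,
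\[
D_j=\hbar\,t_j\del_{t_j}+(t_j\del_{t_j}f)-\beta_j,\qquad f=\sum_i\xi_it^{\ba_i}.
\]
For indeterminates $t'_1,\dots,t'_d$, the field generated over $\QQ$ by the $\xi_i(t')^{\ba_i}$ contains $z$ and has transcendence degree at least $d$ over $\QQ(z)$. So these $m=r+d$ elements are generic. Nondegeneracy is unaffected by torus translations and field extensions, and hence $f$ is nondegenerate.

(1) Filter the Koszul complex of $D$ on $\calO\otimes\calS$ by Newton degree. The associated graded complex is $\calO$ tensored with the Koszul complex of the symbols of the $t_j\del_{t_j}f$. So, for every $\beta$, the homology of $D$ on $\calO\otimes\calS$ is concentrated in degree zero and free of rank $\vol(\Delta)$. The same holds on $\calO\otimes t^{-v}\calS$, because conjugation by $t^v$ only changes $\beta$.

For a tuple of integers $e=(e_\eta)$, let $\calS_e$ be the $\calO$-span of the $t^w$ with $\eta(w)\ge-e_\eta$ for all $\eta$. It is stable under $D$, and it equals $\calO\otimes t^{-v}\calS$ if $e_\eta=\eta(v)$ for all $\eta$. Let $e'$ arise from $e$ by lowering one entry $e_\eta$ by one. Each term $\eta(\ba_i)\xi_it^{\ba_i}$ is zero or raises the value of $\eta$. So the linear combination $\eta(D)$ of the $D_j$ acts on $\calS_e/\calS_{e'}$ as the scalar $-\hbar e_\eta-\eta(\beta)$. For large $e_\eta$ this is a unit, and the Koszul complex of $D$ on $\calS_e/\calS_{e'}$ is exact. Passing to the direct limit, we see that $\calO\otimes t^{-v}\calS\subseteq\calO[t^{\pm1}]$ induces an isomorphism in homology once all $\eta(v)$ are large.

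(2) Choose monomials $v_l$ whose symbols form a basis of $\gr\calS$ modulo the symbols of the $t_j\del_{t_j}f$. An element of $\calS$ of Newton degree $\rho$ is the sum of a $K$-linear combination of the $v_l$, an element of smaller Newton degree, and terms $(t_j\del_{t_j}f)f_j$ with $f_j$ of Newton degree at most $\rho-1$. In $H_0$ we have
\[
(t_j\del_{t_j}f)f_j=(\beta_j-t_j\del_{t_j})f_j.
\]
By induction on $\rho$, our element is thus equivalent to a combination of the $v_l$ with coefficients of degree at most $\rho$ in $n$. The claim follows since each $x_i$ has Newton degree at most one.
\end{proof}

\subsection{Rank formula}

\begin{thm}\label{rank}
Let $N=N(K,B,\gamma,z)$ with arbitrary $K$, $B$ and $\gamma$.
\begin{enumerate}
\item If $z$ is generic, then $H_i(\Lambda,N)=0$ for $i>0$ and $\dim_KH_0(\Lambda,N)=\nu(B)$.
\item For every $z$, the $K[\Lambda]$-module $N$ has rank $\nu(B)$.
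\end{enumerate}
\end{thm}

\begin{proof}
(1) The construction of $N$ commutes with field extensions, so we may assume that $K$ is algebraically closed. If $\rk B=r$, apply Lemmas~\ref{koszul} and \ref{newton}(1). Otherwise pick $\lambda\ne0$ with $B\lambda=0$. On each $Rg_u$, the operator $S^\lambda$ is $z^\lambda$ times a locally unipotent operator, and $z^\lambda\ne1$. So $S^\lambda-1$ is bijective on $N$. It acts as zero on group homology, which must therefore vanish.

(2) Let $w=(w_1,\dots,w_r)$ be indeterminates and embed $K[\Lambda]$ into $K(w)$ by $S\mapsto w$. Then
\begin{equation}\label{twist}
K(w)\otimes_{K[\Lambda]}N=H_0\bigl(\Lambda,N(K(w),B,\gamma,z/w)\bigr),
\end{equation}
and $z/w=(z_1/w_1,\dots,z_r/w_r)$ is generic.
\end{proof}

In part (1) the vector $\gamma$ may depend on $z$ in any way. This will be essential in Section~\ref{lower}.

\section{Order and degree of telescopers}\label{upper}

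\subsection{Specialization of relations}

Let $P=(P_0,\dots,P_J)$ be a nonzero vector over $K[\Lambda]$. Expand its entries in powers of $S-1$, and order the monomials $(S-1)^\kappa$ first by degree and then lexicographically. We denote by $\ini(P)\in K^{J+1}\smallsetminus\{0\}$ the coefficient of the smallest monomial that occurs. For $0\ne\chi\in K[\Lambda]$ one has $\ini(\chi P)=\ini(\chi)\ini(P)$. The following argument is due to Wegschaider \cite{Weg97}.

\begin{lem}\label{special}
If $f_0,\dots,f_J\in N$ and $\sum_jP_jf_j=0$, then $\sum_j\ini(P)_jf_j\in\fm N$.
\end{lem}

\begin{proof}
On $N$ we have $k_lS^\lambda=S^\lambda(k_l-\lambda_l)$. So the operators $\nabla_l:=-S_l^{-1}k_l$ satisfy the Leibniz rule
\[
\nabla_l(\chi f)=\frac{\del\chi}{\del S_l}f+\chi\nabla_lf\qquad\text{for }\chi\in K[\Lambda],\ f\in N.
\]
Let $(S-1)^\kappa$ be the smallest monomial in $P$, and apply $\nabla^\kappa$ to the given relation. All derivatives of the $P_j$ of order less than $|\kappa|$ lie in $\fm$. Hence $\kappa!\sum_j\ini(P)_jf_j\in\fm N$.
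\end{proof}

\subsection{The order--degree curve}

\begin{thm}\label{main}
Let $F$ be any proper term \eqref{term}. Put $\nu:=\nu(B)$ and $\mu:=\max(|h_+|,|h_-|)$, and let $\delta$ be the total degree of $p$. Then $F$ has a $k$-free recurrence of order at most $\nu$. For every $J\ge\nu$ it has a telescoper of order at most $J$ and degree at most
\begin{equation}\label{curve}
\frac{\nu\,(\delta+\mu J)}{J+1-\nu},
\end{equation}
with certificates in $N=N(C(n),B,hn+c,z)$.
\end{thm}

\begin{proof}
Put $K:=C(n)$ and $\gamma:=hn+c$. By Lemma~\ref{flat} and Theorem~\ref{rank}(2), the elements $F,TF,\dots,T^\nu F$ of $N$ are linearly dependent over $K[\Lambda]$. This is the first claim. If $\rk B<r$, then $\nu=0$ and Lemma~\ref{special} shows that $1$ is a telescoper. So assume that $\rk B=r$.

Put $u:=Jh_+$ and $\rho:=\delta+\mu J$. For $0\le j\le J$, the vector
\[
u-jh=(J-j)h_++jh_-
\]
is nonnegative with coordinate sum at most $\mu J$. Each $k_l$ is the image of a $\QQ$-linear combination of the $s_i-\gamma_i$. These operators preserve $x^{-u}C[n,x]\subseteq E$ and raise the total degree in $n,x$ by at most one. By \eqref{gu} it follows that
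\[
T^jF=1\otimes x^{-u}\Phi_j,\qquad\Phi_j\in C[n,x],\quad\deg\Phi_j\le\rho.
\]

Let $C'$ be an algebraic closure of $C(w)$, with $w$ as in \eqref{twist}. Apply Lemma~\ref{newton}(2) over $C'$ with the generic argument $z/w$ and with $\beta=A(\gamma+u)$. Multiplication by $x^{-u}$ intertwines the operators \eqref{euler} for $A(\gamma+u)$ with those for $A\gamma$. So Lemma~\ref{koszul} yields elements $v_1,\dots,v_\nu$ of $C'(n)\otimes_{K[\Lambda]}N$ such that, in this space,
\[
T^jF=\sum_{l=1}^\nu\phi_{j,l}(n)\,v_l,\qquad\phi_{j,l}\in C'[n],\quad\deg\phi_{j,l}\le\rho.
\]
Let $b$ be the integer part of \eqref{curve}. Then $(J+1)(b+1)>\nu(b+\rho+1)$. Hence there are $P_0,\dots,P_J\in C'[n]$ of degree at most $b$, not all zero, with $\sum_jP_j\phi_{j,l}=0$ for all $l$. Thus $\sum_jP_jT^jF$ vanishes in $C'(n)\otimes_{K[\Lambda]}N$.

A basis of $C'$ over $C(w)$ is also a basis of $C'(n)$ over $K(w)$. Taking a nonzero component in such a basis and clearing denominators in $w$, we may assume that $P_j\in C[\Lambda][n]$, with the same degree bound. Then $\sum_j\chi P_jT^jF=0$ in $N$ for some nonzero $\chi\in K[\Lambda]$. By Lemma~\ref{special}, and after division by $\ini(\chi)\in K^*$, we obtain
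\[
\sum_j\ini(P)_j\,T^jF\in\fm N.
\]
The $\ini(P)_j$ lie in $C[n]$, have degree at most $b$, and are not all zero.
\end{proof}

\subsection{Terminating sums}

In general, poles of the certificates can prevent a telescoper from annihilating the sum (see \cite[\S6]{CK17}). For certificates in $N$ this problem can be avoided. Let $C=\CC$ and $I\subseteq\{1,\dots,m\}$, and consider the function
\[
F(n,k)=p(n,k)\,y^nz^k\,\frac{\prod_{i\notin I}\Gamma(-\ell_i)}{\prod_{i\in I}\Gamma(\ell_i+1)}
\]
with $\ell_i$ as in \eqref{term}. Put $I_0:=\{i\in I\mid c_i\in\ZZ\}$ and
\[
\Pi_n:=\{k\in\ZZ^r\mid\ell_i(n,k)\ge0\text{ for all }i\in I_0\}.
\]

\begin{cor}\label{sums}
Assume that the $\bb_i$ with $i\in I_0$ span $\QQ^r$ as a cone, and that for large integers $n$ the numerator of $F$ has no pole on $\Pi_n$. Then, for every $J\ge\nu(B)$, the sum $f(n)=\sum_{k\in\Pi_n}F(n,k)$ satisfies for all large $n$ a nontrivial linear recurrence of order at most $J$ and degree at most \eqref{curve}.
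\end{cor}

\begin{proof}
Replace $c_i$ by $c_i+\eps$ for $i\notin I$, and call the resulting function $F_\eps$ and its sum $f_\eps$. Let $\eps\ne0$ be small. By the reflection formula, $F_\eps$ agrees on $\ZZ^{1+r}$ with a function of the form \eqref{term}, up to a nonzero factor that depends only on $\eps$. Here $p$, $h$ and $B$ are unchanged, while $y$ and $z$ change by signs.

Apply Theorem~\ref{main} to this term over $\CC(\eps)$. We may assume that the coefficients $P_j$ of the telescoper lie in $\CC[\eps,n]$ and are not all divisible by $\eps$. After multiplication by a nonzero $\chi\in\CC[\eps,n]$, all terms of the telescoping relation are $\CC[\eps,n,k]$-multiples of a single $g_u$. Since $1/\Gamma$ is entire, the relation then holds for the functions \eqref{gu} at all integer points. For fixed $n$, each of these functions has finite support in $k$. Summation gives
\[
\chi(\eps,n)\sum_jP_j(\eps,n)f_\eps(n+j)=0.
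\]
For large $n$, $\chi(\eps,n)$ is a nonzero polynomial in $\eps$. We cancel it and let $\eps\to0$.
\end{proof}

\begin{exa}
For the first term in Example~\ref{example} we have $\delta=0$, $\mu=1$, and $\Pi_n=\{0\le k_2\le k_1\le n\}$. So for all nonzero $z_1,z_2$ the sum satisfies a recurrence of order at most $9$ and degree at most $81$, as well as one of order and degree at most $17$. Special terms may of course admit shorter recurrences. For $z_1=z_2=1$ the sum is the $n$-th Ap\'ery number \cite{Str94}, which satisfies one of order two.
\end{exa}

\section{Optimality of the order bound}\label{lower}

\subsection{Rational certificates and the Cousin complex}

A telescoper is a linear relation among the classes of the $T^jF$ in $H_0(\Lambda,\bar N)$. So far we have only considered $H_0(\Lambda,N)$. The next theorem compares the two.

\begin{thm}\label{inject}
Let $N=N(K,B,\gamma,z)$ with generic $z$ and arbitrary $K$, $B$ and $\gamma$. Then $H_i(\Lambda,\bar N)=0$ for $i>0$, and the map $H_0(\Lambda,N)\to H_0(\Lambda,\bar N)$ is injective.
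\end{thm}

\begin{proof}
Call a module over a group \emph{acyclic} if its homology vanishes in positive degrees. By Theorem~\ref{rank}(1), $N$ is acyclic. So both claims follow if $\bar N/N$ is acyclic. We argue by induction on $r$, the case $r=0$ being trivial.

The Cousin complex of the regular ring $R$ is an exact sequence
\[
0\to R\to K(k)\to\calC^1\to\cdots\to\calC^r\to0,\qquad\calC^j=\bigoplus_{\operatorname{ht}\fp=j}H^j_\fp(R_\fp)
\]
(see \cite[Ch.~IV, \S2]{Har66}). It is canonical and hence $\Lambda$-equivariant. Since $N$ is flat, we obtain an exact sequence of $\Lambda$-modules
\[
0\to\bar N/N\to\calC^1\otimes_RN\to\cdots\to\calC^r\otimes_RN\to0.
\]
The kernel of a surjection between acyclic modules is acyclic. So it suffices to show that $\calC^j\otimes_RN$ is acyclic for $j\ge1$. The group $\Lambda$ permutes its summands. By Shapiro's lemma \cite[Ch.~III, \S\S5--6]{Bro82}, we need only show that
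\[
M:=H^j_\fp(R_\fp)\otimes_RN
\]
is acyclic over the stabilizer $\Lambda'$ of $\fp$, for every prime $\fp$ of height $j\ge1$.

By Lemma~\ref{stab} below, we may choose a basis of $\Lambda$ and write $k=(k',k'')$ such that $\Lambda'=\ZZ^{r'}$ consists of the shifts in $k'$, and $\fp=\fq R$ for a prime $\fq$ of $R'':=K[k'']$. The change of basis keeps $z$ generic, and $r'<r$ because $\fp\ne0$. By flat base change,
\[
M=H^j_\fq(R''_\fq)\otimes_{R''_\fq}N_\fp,
\]
where $\Lambda'$ acts on the second factor only. The first factor is a directed union of modules of finite length, and the second is flat over $R''_\fq$. So $M$ is a directed union of iterated extensions of the $\Lambda'$-module $N_\fp/\fp N_\fp$.

Let $K'$ be the residue field of $\fq$, and let $\bar k''$ be the image of $k''$ in $K'$. Split $B=(B',B'')$ and $z=(z',z'')$ in the same way as $k$. Then $R/\fp=K'[k']$ and
\[
(K'\otimes_{R''}R)\otimes_{K[s]}E=N(K',B',\gamma+B''\bar k'',z')=:N',
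\]
the first equality being understood after inverting the nonzero elements of $R''/\fq$. Hence $N_\fp/\fp N_\fp=\bar N'$. As $z'$ is generic, this module is acyclic by induction, and therefore so is $M$.
\end{proof}

\begin{lem}\label{stab}
The stabilizer $\Lambda'\subseteq\Lambda$ of an ideal $\fp\subseteq R$ is a direct summand of $\Lambda$, and $\fp$ is generated by $\Lambda'$-invariant polynomials.
\end{lem}

\begin{proof}
Let $f\in\fp$ and $\lambda\in\Lambda'$. Then $f(k+j\lambda)$ is a polynomial in $j$ whose values at all integers lie in $\fp$. So its coefficients lie in $\fp$. Hence $\fp$ is stable under all translations by $K\lambda$ and under the derivative in the direction $\lambda$. The first property shows that $\Lambda/\Lambda'$ is torsion-free. In coordinates $k=(k',k'')$ adapted to $\Lambda'$, the second shows that $\fp$ is stable under all $\del/\del k'_l$. In characteristic zero such an ideal contains, along with $f$, all coefficients of $f$ as a polynomial in $k'$.
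\end{proof}

\subsection{Terms of maximal order}

\begin{thm}\label{sharp}
Put $\nu:=\nu(B)$.
\begin{enumerate}
\item Let $z$ be generic, and let $h$, $c$ and $y$ be arbitrary as in \eqref{term}. Then, after translating $c$ by a suitable integer vector, there is a polynomial $p$ for which $F$ has no telescoper of order less than $\nu$.
\item Assume that every row of $B$ lies in the $\QQ$-span of the others. Then there is a finite union of hyperplanes in $\QQ^m$ such that, for all $h$ outside it and all generic $(c,z)$, the term $F$ with $p=1$ has no telescoper of order less than $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\rk B=r$. Let $N=N(C(n),B,hn+c,z)$. By Theorem~\ref{rank}(1), $H:=H_0(\Lambda,N)$ has dimension $\nu$ over $C(n)$. By Theorem~\ref{inject}, it suffices to show that the classes of $F,TF,\dots,T^{\nu-1}F$ form a basis of $H$.

(1) The shift $T$ acts bijectively and semilinearly on $H$. By Lemma~\ref{cyclic}, $H$ has a cyclic vector. After multiplication by a polynomial in $n$, this vector is the class of some $p\,g_u$ with $p\in C[n,k]$. By \eqref{gu}, this is a proper term with parameter $c-u$.

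(2) We must show that $g_0,g_{-h},\dots,g_{-(\nu-1)h}$ are independent in $H$, where $(\gamma,z)=(hn+c,z)$ is generic. This property is unaffected by field extensions. So it suffices to prove it for one generic pair $(\gamma,z)$ over one field.

Fix an algebraically closed field $K$ and a generic pair $(\gamma,z)$ over $K$. Apply Lemma~\ref{newton}(1) with $\calO=K[\hbar]_{(\hbar)}$ and $\beta=A\gamma$; this is possible since all $\eta(\beta)$ are nonzero. It shows that $\mathcal H:=H_0(D;\calO[Z])$ is free of rank $\nu$. Substituting $\hbar x$ for $x$ and using Lemma~\ref{koszul}, we find
\[
K(\hbar)\otimes_\calO\mathcal H\cong H_0\bigl(\Lambda,N(K(\hbar),B,\gamma/\hbar,\tilde z)\bigr),\qquad\tilde z^\lambda=z^\lambda\hbar^{-|B\lambda|}.
\]
Here $x^u$ corresponds to $\hbar^{|u|}g_u$, and $(\gamma/\hbar,\tilde z)$ is again generic. By Nakayama's lemma, it is thus enough that $1,x^{-h},\dots,x^{-(\nu-1)h}$ form a basis of $\mathcal H/\hbar\mathcal H$.

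This quotient is the coordinate ring of the scheme $X\subseteq Z$ defined by $Ax=\beta$. Now $X$ is the fiber of the map $x\mapsto(x^B,Ax)$, which is defined over $\QQ$, over the generic point $(z,\beta)$ of an $m$-dimensional space. So $X$ is reduced, it consists of $\nu$ points, and each of them has generic coordinates.

Let $x\ne x'$ be two of these points and put $\zeta:=x'/x$. Then $\sum_i(\zeta_i-1)x_i\ba_i=0$. The hypothesis on $B$ means that no $\ba_i$ is zero. As the $x_i$ are linearly independent over the algebraic numbers, the $\zeta_i$ cannot all be roots of unity. Hence $\{h\in\ZZ^m\mid\zeta^h=1\}$ lies in a hyperplane. For $h$ outside these finitely many hyperplanes, $x^{-h}$ takes distinct values at the points of $X$. The claim follows from Vandermonde's determinant.
\end{proof}

The hypothesis in part (2) holds whenever the rows of $B$ span $\QQ^r$ as a cone, as they do in Corollary~\ref{sums}. By Lemma~\ref{special}, a $k$-free recurrence yields a telescoper of no greater order. So Theorems~\ref{main} and \ref{sharp}(1) give the following statement.

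\begin{cor}\label{optimal}
For every $B\in\ZZ^{m\times r}$, the Gale volume $\nu(B)$ is the least $J$ such that all proper terms over $\CC$ with matrix $B$ have a telescoper of order at most $J$. The same is true for $k$-free recurrences.\qed
\end{cor}

\section{Recurrences for $q$-hypergeometric terms}

\subsection{$q$-proper terms and mixed volume}

\begin{ntn}
Let $q\in C^*$ be not a root of unity. We treat $q^n$ and $t_l:=q^{k_l}$ as indeterminates and put $K:=C(q^n)$. The symbol $(c;q)_s$ has the shift quotient $(c;q)_{s+1}/(c;q)_s=1-cq^s$. A \emph{$q$-proper term} is one of the form
\begin{equation}\label{qterm}
F(n,k)=p(q^n,t)\,\frac{y^nz^kq^{\phi(n,k)}}{\prod_{i=1}^m(qc_i;q)_{h_in+\bb_i\cdot k}}.
\end{equation}
Here $p\ne0$ is a Laurent polynomial, $c_i\in C^*$, $\phi$ is an integer-valued polynomial of degree at most two, and the other data are as in \eqref{term}. Factors in the numerator are covered by the identity $(c;q)_s=(-c)^sq^{s(s-1)/2}/(q/c;q)_{-s}$. We denote by $Q\in\ZZ^{r\times r}$ the Hessian of $\phi$ with respect to $k$. The coefficients of a $k$-free recurrence now lie in $C[q^n][\Lambda]$.
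\end{ntn}

\begin{dfn}
Define $\tilde B\colon\Lambda\to\ZZ^m\times\ZZ^r$ by $\tilde B\lambda:=(-B\lambda,Q\lambda)$. If $\tilde B$ is not injective, put $\nu(B,Q):=0$. Otherwise let $\iota$ be the order of the torsion subgroup of $G:=\ZZ^{m+r}/\tilde B\Lambda$, and let $w\mapsto\bar w$ be the projection onto its torsion-free quotient $\ZZ^m$. Let $\Delta_i$ be the convex hull of the images of the three points
\begin{equation}\label{three}
0,\quad(e_i,0),\quad(0,\bb_i).
\end{equation}
We put
\[
\nu(B,Q):=\iota\cdot\MV(\Delta_1,\dots,\Delta_m),
\]
where the mixed volume is normalized by $\MV(\Delta,\dots,\Delta)=\vol(\Delta)$.
\end{dfn}

For $w=(u,v)\in\ZZ^m\times\ZZ^r$ put
\[
g_w:=\frac{t^v\,y^nz^kq^{\phi(n,k)}}{\prod_i(qc_i;q)_{h_in+\bb_i\cdot k-u_i}},
\]
and let $N$ be the $K$-span of the $g_w$. It contains $F$ and is stable under $T^{\pm1}$ and $\Lambda$. With $\gamma_i:=c_iq^{h_in}$ and a suitable $\tilde z\in(K^*)^r$ one has
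\begin{gather}
g_w-g_{w+(e_i,0)}-q^{-u_i}\gamma_i\,g_{w+(0,\bb_i)}=0,\label{qrel}\\
S^\lambda g_w\in q^\ZZ\,\tilde z^\lambda\,g_{w+\tilde B\lambda}.\label{qshift}
\end{gather}

\subsection{Rank and mixed subdivisions}

In place of the Newton filtration we use the construction of resultant matrices by J.~Canny and I.~Emiris \cite{CE00}.

\begin{prp}\label{qrank}
The rank of the $K[\Lambda]$-module $N$ is at most $\nu:=\nu(B,Q)$. Equality holds if $(q,c)$ is generic.
\end{prp}

\begin{proof}
If $\tilde B$ is not injective, then $N$ is a torsion module by \eqref{qshift}. So let $\tilde B$ be injective. Rescaling the $S_l$, we may assume that $\tilde z=1$. A relation over $K[\Lambda]$ among finitely many $g_w$ is a $K$-linear relation among finitely many quotients
\begin{equation}\label{quot}
S^\lambda g_w/g_{(u,0)}.
\end{equation}
For sufficiently negative $u$, these are Laurent polynomials in $t$ with coefficients in $\QQ[q^{\pm1},\gamma]$. So the existence of a relation is unaffected by field extensions. A relation for indeterminate $\gamma$ gives one for each special value: clear denominators and take the lowest Taylor coefficient, at that value, of the vector of coefficients. For the upper bound we may thus assume that $K=\QQ(q)(\gamma)$ with indeterminates $\gamma_i$.

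Choose a general linear form $\omega$ on $\RR^{m+r}$ and general real numbers $\eps_i$. On the fraction field $L$ of $K[\Lambda]$, let $\val$ be the monomial valuation that is trivial on $\QQ(q)$ and satisfies $\val(\gamma_i)=\eps_i$ and $\val(S^\lambda)=\omega(\tilde B\lambda)$. Lift the three points \eqref{three} of $\Delta_i$ to the heights
\[
0,\quad\omega(e_i,0),\quad\eps_i+\omega(0,\bb_i).
\]
Let $\Delta_0$ be a large cube with generally lifted vertices. The lower boundary of the sum of the lifted polytopes is the graph of a convex function $\psi$ on $\Sigma:=\Delta_0+\cdots+\Delta_m$. Its domains of linearity are cells $\sigma_0+\cdots+\sigma_m$ with $\sigma_i\subseteq\Delta_i$ and $\sum_i\dim\sigma_i=m$. Call a cell \emph{mixed} if $\sigma_1,\dots,\sigma_m$ are all edges. The mixed cells are parallelepipeds with lattice edges and have total Euclidean volume $\MV(\Delta_1,\dots,\Delta_m)$ (see \cite[\S2]{HS95}). After a small translation of $\Delta_0$, no lattice point lies on the boundary of a cell. Then exactly $\nu$ elements of $G$ lie over mixed cells.

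For $\bar w\in\Sigma$ and $\chi\in L^*$, assign to the expression $\chi g_w$ the weight
\[
\val(\chi)+\omega(w)-\psi(\bar w).
\]
This weight does not change when \eqref{qshift} is used to replace $w$ by another representative of its class in $G$.

Let $\bar w$ lie in a cell that is not mixed. Then some $\sigma_i$ with $i\ge1$ is a point, coming from one of the three points $o$ in \eqref{three}. Consider the relation \eqref{qrel} for this $i$, based at $w-o$. It involves $g_w$ and the terms $g_{w'}$ with $w'=w-o+o'$, where $o'$ runs through the two other points. Write the point of the graph of $\psi$ over $\bar w$ as a sum of relatively interior points of the lifted $\sigma_j$, and replace the lifted $o$ by the lifted $o'$. The result lies in the sum of the lifted polytopes, so $\bar w'\in\Sigma$. It lies strictly above the graph. Indeed, a lower face containing it would contain a translate of the $m$-dimensional sum of the lifted $\sigma_j$ with $j\ne i$. It would therefore have the same normal as the original cell, which forces the lifted $o'$ to equal the lifted $o$.

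This means that in our relation the term $g_w$ has strictly smaller weight than the other two. Form one such relation for each element of $G$ over a cell that is not mixed. In the square matrix of coefficients of these same elements, the product of the diagonal entries has strictly smaller valuation than every other term of the determinant. So this matrix is invertible. Hence, in $L\otimes_{K[\Lambda]}N$, all $g_w$ with $\bar w\in\Sigma$ lie in the span of $\nu$ of them. As $\Sigma$ can be made to contain any finite set, the rank is at most $\nu$.

Now let $(q,c)$, and hence $(q,\gamma)$, be generic, and let $\nu>0$. In the torus with coordinates $(x,t)$, let $X$ be the $r$-dimensional variety over $\QQ(\gamma)$ given by $x_i=1-\gamma_it^{\bb_i}$. Let $\pi$ be the map from $X$ to the $r$-torus given by the monomials $(x,t)^{\tilde B\lambda}$. A general fiber of $\pi$ is cut out, on $\iota$ translates of an $m$-torus, by equations with general coefficients and Newton polytopes $\Delta_1,\dots,\Delta_m$. By Bernstein's theorem \cite{Ber75}, $\pi$ has degree $\nu$. So there are $\nu$ monomials $(x,t)^w$ that are linearly independent on $X$ over the field generated by $\gamma$ and the components of $\pi$.

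The corresponding $g_w$ are independent over $K[\Lambda]$. Otherwise there would be a relation among the quotients \eqref{quot} with coefficients in $\QQ(\gamma)[q]$ that are not all divisible by $q-1$. At $q=1$ these quotients become the functions $x^{-u}(x,t)^{w+\tilde B\lambda}$ on $X$, and we obtain a contradiction.
\end{proof}

\begin{thm}\label{qmain}
Every $q$-proper term \eqref{qterm} has a $k$-free recurrence of order at most $\nu(B,Q)$. If $(q,c)$ is generic, then after multiplying the $c_i$ by suitable powers of $q$ there is a $p$ for which no $k$-free recurrence of smaller order exists.
\end{thm}

\begin{proof}
Since all $T^jF$ lie in $N$, the first claim follows from Proposition~\ref{qrank}. For the second, we may assume that $\nu(B,Q)>0$. The shift $T$ acts bijectively and semilinearly on $L\otimes_{K[\Lambda]}N$, which has dimension $\nu(B,Q)$ over $L=C(S)(q^n)$. By Lemma~\ref{cyclic} there is a cyclic vector. A nonzero multiple of it has the form $p(q^n,t)\,g_{(u,0)}$, and this is a term \eqref{qterm} with $q^{-u_i}c_i$ in place of $c_i$.
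\end{proof}

\begin{rmk}
A $k$-free recurrence whose coefficients do not all vanish at $S=1$ gives a telescoper, and changing $z$ only rescales $S$. So, when the other data are fixed, a $q$-proper term has a telescoper of order at most $\nu(B,Q)$ for all $z$ outside a proper algebraic subset. We make no claim about the remaining $z$, or about optimality for $q$-telescopers with arbitrary rational certificates.
\end{rmk}

\appendix
\numberwithin{equation}{section}

\section{On cyclic vectors}

The following lemma is well known (see for example \cite{HS99}). We include a proof that covers both cases used above.

\begin{lem}\label{cyclic}
Let $C_0$ be a field, and let $\sigma$ be the automorphism of $C_0(\xi)$ given by $\xi\mapsto\xi+1$, or by $\xi\mapsto q\xi$ where $q\in C_0^*$ is not a root of unity. Let $T$ be a $\sigma$-semilinear bijection of a $C_0(\xi)$-space $H$ of finite dimension $\nu$. Then $H$ has a cyclic vector, that is, a vector $v$ such that $v,Tv,\dots,T^{\nu-1}v$ is a basis. Every nonzero multiple of a cyclic vector is cyclic.
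\end{lem}

\begin{proof}
In coordinates, $(Tv)(\xi)=M(\xi)v(\sigma\xi)$ with an invertible matrix $M$. Since $C_0$ is infinite, there is a point $\xi_0\in C_0$ such that the points $\xi_j:=\sigma^j\xi_0$ for $0\le j<\nu$ are distinct and $M$ is defined and invertible at each of them. By interpolation, choose a polynomial vector $v$ such that
\[
(T^jv)(\xi_0)=M(\xi_0)\cdots M(\xi_{j-1})\,v(\xi_j)
\]
is the $(j+1)$-st unit vector for $0\le j<\nu$. Then $\det(v,Tv,\dots,T^{\nu-1}v)$ does not vanish at $\xi_0$. The last claim follows from semilinearity.
\end{proof}

\end{document}
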